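\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gr}{\mathrm{Gr}^{\circ}}
\newcommand{\GD}{\mathrm{GD}}

\begin{document}

\title{Algebraic reductions of Desargues maps\\ are limits of periodic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doliwa showed that periodic Desargues maps give multidimensionally consistent lattice Gel'fand--Dikii systems. We prove a converse. Suppose that a nowhere vanishing complex solution of the Hirota system satisfies one additional polynomial equation, possibly non-autonomous, on all Delaunay cells of a given type. Then on every cell it is a limit of solutions of the $P$-periodic reduction, where $P$ depends only on the equation and not on the number of independent variables. Neither consistency of the equation nor genericity of the solution is assumed. For multidimensionally consistent reductions we obtain an explicit period. If the lowest equations of the reduction place the points of a cell on a hypersurface of degree $\delta$ in $\PP^{d+1}$, then $P=d+\delta-2$ suffices, and this value is optimal for all $d$ and $\delta$.
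\end{abstract}

\section{Introduction}

Many integrable lattice equations descend from the discrete Kadomtsev--Petviashvili (KP) system of Hirota \cite{Hirota,Miwa}. Geometrically this system describes Desargues maps \cite{Dol-Des,Dol-AN}, which send the basic simplices of a root lattice of type $A$ to collinear points. After one direction is distinguished, the system becomes the KP map. In \cite{Dol} Doliwa proved that this map is three-dimensionally consistent. He also showed that periodicity in the distinguished direction gives consistent non-isospectral versions of the modified lattice Gel'fand--Dikii equations; see also \cite{NPCQ,KNY,Dol-GD}.

There are other ways to restrict KP systems, for example by symmetry constraints \cite{WH} or by vector bundles on algebraic curves \cite{KN}. All these constructions start from a chosen restriction and establish its integrability. The classification in \cite{ABS} concerns the three-dimensional equations themselves. We know of no earlier result describing what an \emph{arbitrary} constraint on the Hirota system can produce.

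In this paper we show that the periodic reductions are universal. Any polynomial constraint imposed on all Delaunay cells of one type forces a spectral parameter on every cell. It then forces all the cell equations of a periodic reduction (Theorem~\ref{th:main}). For consistent reductions we find the optimal bound for the period (Theorem~\ref{th:sharp}). We work with complex, nowhere vanishing $\tau$-functions. The results concern the whole hierarchy: their content is that the period is independent of the number of directions.

The proof treats a cell as a configuration of points, and its faces as projections from some of these points. The closest geometric work known to us is \cite{CGMS}, where the condition for six points to lie on a conic is used to detect rational normal curves. In our terms this is one particular constraint, with $P=1$. Rational scrolls through configurations imposing few conditions on quadrics are constructed in \cite{QH}. Families of varieties closed under analogous operations, but invariant under the full linear group, are studied in \cite{DE}. Our main outside tool is Hartshorne's theorem on curves of high self-intersection \cite{Hartshorne}.

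We first describe the cells of the periodic reduction, then treat arbitrary constraints, and finally consider consistent reductions.

\section{Desargues maps and their periodic reduction}

\subsection{The Hirota system on Delaunay cells}

We realize the root lattice as a hyperplane $\sum n_i=\mathrm{const}$ in $\ZZ^{\widehat N}$, and denote shifts by subscripts in round brackets. In its symmetric form \cite{ABS,Dol} the Hirota system reads
\begin{equation}\label{eq:H}
\tau_{(ij)}\tau_{(kl)}-\tau_{(ik)}\tau_{(jl)}+\tau_{(il)}\tau_{(jk)}=0,\qquad i<j<k<l .
\end{equation}
Write $\mathbf e_T=\sum_{i\in T}\mathbf e_i$. The Delaunay \emph{cell} with base point $n$, set of directions $I$ and \emph{level} $\ell$ has the vertices $n+\mathbf e_T$, where $T\subset I$ and $|T|=\ell$. Its \emph{type} is $(\ell,N)$, where $N=|I|>\ell\geq1$.

The values $\tau(n+\mathbf e_T)$ are the maximal minors of an $\ell\times N$ matrix. Indeed, one can choose a matrix whose minors match $\tau$ at one vertex and at its neighbours. Equations \eqref{eq:H} are the three-term Pl\"ucker relations, and since $\tau\neq0$ they extend the equality by induction on the distance from that vertex.

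We identify the cell with the row space $W\subset\CC^I$ of this matrix. It belongs to the open subset $\Gr(\ell,N)$ of the Grassmannian where no Pl\"ucker coordinate vanishes. The gauge transformations $\tau\mapsto\tau\prod_i c_i(n_i)$ rescale the columns.

For $S\subset I$ with $|S|<\ell$ put
\[
W_S=\{f\in W: f(s)=0\text{ for } s\in S\},
\]
and call $\dim W_S=\ell-|S|$ the level of $S$. Evaluation at $i\notin S$ defines a vector $v_i^S\in W_S^*$ and a point $p_i^S\in\PP(W_S^*)$. We use three elementary facts.
\begin{itemize}
\item Any $\ell-|S|$ of the vectors $v_i^S$ are linearly independent.
\item The point $p_i^{S\cup j}$ is the projection of $p_i^S$ from $p_j^S$.
\item In a suitable basis, $\tau(n+\mathbf e_S+\mathbf e_T)=\det(\pm v_i^S)_{i\in T}$, where each sign depends only on $i$ and $S$.
\end{itemize}
Thus the faces of the cell are, up to signs of columns, the restrictions of the spaces $W_S$ to subsets of $I\setminus S$.

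\subsection{Cells of the KP map}

For commuting variables the KP map \cite{KNY,Dol} is
\begin{equation}\label{eq:KP}
u_{i,k(j)}=u_{i,k}\,\frac{u_{i,k+1}-u_{j,k+1}}{u_{i,k}-u_{j,k}},\qquad i\neq j,\quad k\in\ZZ .
\end{equation}
We call a solution \emph{regular} if no $u_{i,k}$ and no difference $u_{i,k}-u_{j,k}$ vanishes. Its $\tau$-function at $k=0$ is defined up to gauge by
\begin{equation}\label{eq:u-tau}
u_{j,0}-u_{i,0}=\frac{\tau\,\tau_{(ij)}}{\tau_{(i)}\tau_{(j)}},\qquad i<j,
\end{equation}
and satisfies \eqref{eq:H}. By the cells of the solution we mean those of this $\tau$-function, so the distinguished direction $k$ is never a direction of a cell. The following is a version of the familiar Casorati formula \cite{OHTI}.

\begin{Prop}\label{prop:cas}
For a regular solution put $\theta_i(k)=u_{i,0}(n)\cdots u_{i,k-1}(n)$, $k\geq0$. Up to gauge, the cell of level $\ell$ with base point $n$ is spanned by the rows $(\theta_i(k))_{i\in I}$, $0\le k<\ell$.
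\end{Prop}

\begin{proof}
Let $\mathcal T$ be the shift in $k$. For lists $S$ of distinct directions define $\mathcal D_\emptyset=1$ and $\mathcal D_{S,j}=(\mathcal T-u_{j(S)})\mathcal D_S$. Induction using \eqref{eq:KP} gives, for $i,j\notin S$,
\[
\mathcal T\mathcal D_S\theta_i=u_{i(S)}\mathcal D_S\theta_i,\qquad
\mathcal D_{S,j}\theta_i=(u_{i(S)}-u_{j(S)})\mathcal D_S\theta_i .
\]
So $\mathcal D_S$ is monic of order $|S|$ and annihilates $\theta_s$ for $s\in S$, while $\mathcal D_S\theta_i$ has no zeros for $i\notin S$. The determinants $C_S=\det(\theta_s(k))_{0\le k<|S|,\,s\in S}$ therefore satisfy $C_{S,i}=C_S\cdot(\mathcal D_S\theta_i)(0)\ne0$. Hence
\[
u_{j,0(S)}-u_{i,0(S)}=\frac{C_S\,C_{S,i,j}}{C_{S,i}\,C_{S,j}} .
\]
For $i<j$ the signs arising from ordering the columns cancel. Comparison with \eqref{eq:u-tau} gives $\tau(n+\mathbf e_S)=C_S$ up to gauge.
\end{proof}

The reduction of period $P$ in \cite{Dol} is $u_{i,k+P}=u_{i,k}\mu_{k+1}/\mu_k$, with monodromy factors satisfying $\mu_{k(i)}=\mu_{k+1}$. It gives $\theta_i(k+P)=\theta_i(P)\theta_i(k)\mu_k/\mu_0$. After rescaling the rows, its cells take the form
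\begin{equation}\label{eq:Krylov}
W=\langle w_0,\dots,w_{\ell-1}\rangle,\qquad w_{k+P}=w_k\Lambda,\qquad \Lambda=\mathrm{diag}(\lambda_i).
\end{equation}
Conversely, generic $w_0,\dots,w_{P-1},\Lambda$ come, up to gauge, from generic periodic data on the edges issuing from $n$. By consistency such data extend to a regular solution on the cube $n+\{0,1\}^N$. The solutions $u_{i,k}=c_i$ with distinct non-zero constants show that no denominator vanishes identically.

\begin{Def}
The variety $\GD_P(\ell,N)$ is the Zariski closure in $\Gr(\ell,N)$ of the set of subspaces \eqref{eq:Krylov}.
\end{Def}

This variety is irreducible and defined over $\mathbb Q$. A cell belongs to $\GD_P$ exactly when it is a limit of cells of $P$-periodic solutions. Equivalently, it satisfies every equation that holds on all such cells in all gauges.

\subsection{Cauchy-like form of the periodic reduction}

Choose $B\subset I$ with $|B|=\ell$, and write $W$ as the row space of $(\mathbf 1\;M)$, where $M=(M_{si})_{s\in B,\,i\notin B}$. Let $\Lambda_B$ and $\Lambda'$ be the corresponding blocks of a diagonal matrix $\Lambda$. For $z\in\CC^B$ we have
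\begin{equation}\label{eq:shift}
(z,zM)\Lambda=(z\Lambda_B,z\Lambda_BM)+\bigl(0,\,z(M\Lambda'-\Lambda_BM)\bigr).
\end{equation}
Hence $\dim(W+W\Lambda)\le\ell+r$ if and only if
\begin{equation}\label{eq:disp}
(\lambda_i-\lambda_s)M_{si}=g_s\cdot h_i\qquad\text{for some } g_s,h_i\in\CC^r .
\end{equation}
Such matrices are known as Cauchy-like matrices of displacement rank at most $r$ \cite{GKO}. The first part of the next lemma is essentially the Brunovsk\'y normal form of control theory.

\begin{Lem}\label{lem:disp}
Let $W\in\Gr(\ell,N)$ satisfy \eqref{eq:disp}.
\begin{enumerate}
\item If all the $\lambda$'s are distinct, then $W\in\GD_r$. Such $W$ are dense in $\GD_r$.
\item If no value is taken by more than $\nu$ of the $\lambda_i$, $i\notin B$, then $W\in\GD_{r+\nu}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Density holds because \eqref{eq:Krylov} with $P=r$ implies $\dim(W+W\Lambda)\le\ell+r$. To prove $W\in\GD_r$ we may assume that $\ell>r$ and that $\lambda,g,h$ are generic.

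Let $G$ be the matrix with rows $g_s$, and let $\gamma_0,\gamma_1,\dots$ be the columns of $(G,\Lambda_BG,\Lambda_B^2G,\dots)$. Generically $\gamma_0,\dots,\gamma_{\ell-1}$ form a basis, since $g_s=(1,t_s,\dots,t_s^{r-1})$ and $\lambda_s=t_s^r$ give a Vandermonde matrix. Using the dual basis, put
\[
z_{ar+b}=\gamma^*_{\ell-1-b}\Lambda_B^a,\qquad 0\le b<r .
\]
Then $z_k\gamma_j=0$ for $k+j<\ell-1$, and $z_k\gamma_j=1$ for $k+j=\ell-1$. So $z_0,\dots,z_{\ell-1}$ are independent, and $z_kG=0$ for $k+r<\ell$. By \eqref{eq:shift} the rows $w_k=(z_k,z_kM)$, $k<\ell$, are as in \eqref{eq:Krylov}.

For the second part, append $\nu$ coordinates to the $h_i$ so that those with equal $\lambda_i$ become independent, and append zeros to the $g_s$. Choose $g_s'$ with $g_s'\cdot h_i=-M_{si}$ whenever $\lambda_i=\lambda_s$. Then
\[
M_{si}=\lim_{\epsilon\to0}\frac{(g_s+\epsilon g_s')\cdot h_i}{\lambda_i-\lambda_s-\epsilon}.
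\]
For small $\epsilon\neq0$ no denominator vanishes. A further perturbation makes all the $\lambda$'s distinct, and the first part applies.
\end{proof}

\begin{Cor}\label{cor:GD}
We have $\GD_P\subset\GD_{P+1}$. Passing to a face maps $\GD_P$ dominantly to $\GD_P$, and $W\mapsto W^\perp$ preserves $\GD_P$. Moreover, $\GD_P(\ell,N)=\Gr(\ell,N)$ for $\ell\le P+1$, while $\GD_P(P+2,N)\neq\Gr(P+2,N)$ for large $N$.
\end{Cor}

\begin{proof}
The inclusion follows from \eqref{eq:disp}. For a suitable $B$, passing to a facet deletes a row or a column of $M$. Passing to $W^\perp$ replaces $M$ by $-M^T$. For $\ell\leq P+1$ a generic subspace has the form \eqref{eq:Krylov}, because $w_P=w_0\Lambda$ can be solved for $\Lambda$. For $\ell=P+2$ all columns lie on the quadric $w_0w_{P+1}=w_1w_P$.
\end{proof}

\section{Arbitrary algebraic constraints}

\subsection{Universality of the periodic reduction}

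Fix a type $(\ell_0,N_0)$ and a polynomial $F(y;a_1,\dots,a_{N_0};b)$. The variables $y$ are indexed by the vertices of a cell of that type, and $a_j,b\in\CC^m$ are parameters, $m\geq0$.

\begin{Def}\label{def:constraint}
A solution $\tau$ of \eqref{eq:H} \emph{satisfies the constraint} $F$ if there are functions $a_i(n_i)$ and $b(n)$ with the following property. For each cell of type $(\ell_0,N_0)$, with base point $n$ and directions $i_1<\dots<i_{N_0}$, the polynomial
\[
y\mapsto F\bigl(y;a_{i_1}(n_{i_1}),\dots,a_{i_{N_0}}(n_{i_{N_0}});b(n)\bigr)
\]
vanishes at the values of $\tau$, but does not vanish at the minors of every $\ell_0\times N_0$ matrix.
\end{Def}

The last condition only says that the constraint is not a consequence of \eqref{eq:H}. We require neither gauge invariance nor consistency.

\begin{Th}\label{th:main}
For every $F$ there is a number $r$ with the following property. If a nowhere vanishing solution of the Hirota system, in any number of directions, satisfies the constraint $F$, then each of its cells satisfies \eqref{eq:disp}, with no value taken by more than $r$ of the $\lambda_i$, $i\notin B$. Consequently all its cells belong to $\GD_P$ with $P=2r$.
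\end{Th}

Before the proof we note some consequences. The condition that the points of a cell lie on a hypersurface of a given degree yields a constraint. Take as many points as there are monomials of that degree, and form the determinant of the values of the monomials. It is a non-zero $SL$-invariant, hence a polynomial in the minors.

The quadric in Corollary~\ref{cor:GD} thus gives a converse of the theorem. \emph{A class of nowhere vanishing solutions satisfies a common constraint if and only if all its cells lie in one $\GD_P$.} For the KP map we obtain the following.

\begin{Cor}
Let a regular solution of \eqref{eq:KP} satisfy $Q_n(u_{i,0}(n),\dots,u_{i,q}(n))=0$ for all $i$ and $n$, where each $Q_n$ is a non-zero polynomial of degree at most $D$. Then its cells belong to $\GD_P$, with $P$ depending only on $q$ and $D$.
\end{Cor}

\begin{proof}
Substitute $u_{i,k}=\theta_i(k+1)/\theta_i(k)$ and clear denominators. By Proposition~\ref{prop:cas}, the points of each cell of level $q+2$ lie on a hypersurface of degree $(q+1)D$. Now apply Theorem~\ref{th:main}.
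\end{proof}

\begin{Rem}
By \eqref{eq:Krylov}, a single constraint lowers the number of parameters of a cell from $\ell(N-\ell)$ to at most $(P+1)N$. The $B$-KP and $C$-KP constraints of \cite{Dol} leave three-dimensional systems. They escape the theorem because they are imposed only for paired directions and along a sublattice.
\end{Rem}

The plan of the proof is as follows. In a limit of large cells, the points $p_i^S$ fill varieties of bounded dimension. Their degree exceeds their codimension by a bounded amount, so they are scrolls over a curve. A function on that curve provides the numbers $\lambda_i$.

\subsection{Varieties of small degree}

Let $Y\subset\PP(V^*)=\PP^{\ell-1}$ be an irreducible variety of dimension $d\geq1$ which is non-degenerate, that is, not contained in a hyperplane. Put
\[
\Delta(Y)=\deg Y+d-\ell .
\]
This is the embedded version of Fujita's $\Delta$-genus. We use the following classical facts; see \cite{Harris} and \cite[Section 1]{CR}.
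\begin{itemize}
\item One has $\Delta(Y)\ge0$.
\item If the projection from a point $p$ is generically finite on $Y$, of degree $e$ and with image $Y'$, then $e\deg Y'=\deg Y-\mathrm{mult}_pY$.
\item The projection from a general point of $Y$ is generically finite if $\ell\ge d+2$. It is birational if $\ell\geq d+3$, and then $\Delta(Y')=\Delta(Y)$.
\end{itemize}

We also use Hartshorne's theorem \cite[Corollary 2.4, Theorems 3.5 and 4.1]{Hartshorne}. \emph{If a smooth irreducible curve $C$ of genus $g$ on a smooth complex projective surface has $C^2>4g+5$, then a birational map which is an isomorphism near $C$ carries $C$ to a section of a ruled surface.} Results like the next lemma are due to Horowitz \cite{Horowitz}. We derive the form that we need.

\begin{Lem}\label{lem:scroll}
If $\ell>d+3\Delta(Y)+5$, then exactly one $(d-1)$-plane contained in $Y$ passes through a general point of $Y$. These planes form an irreducible one-parameter family of geometric genus at most $\Delta(Y)$.
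\end{Lem}

\begin{proof}
The normalization $C$ of a general curve section carries a linear series of degree $\deg Y$ and dimension $\deg Y-\Delta(Y)>\frac12\deg Y$. By Clifford's theorem the series is non-special. Riemann--Roch then bounds the genus of $C$ by $g\le\Delta(Y)$. This settles the case $d=1$.

For $d\geq2$, the curve $C$ lies on a resolution of a general surface section, and $C^2=\deg Y>4g+5$. By Hartshorne's theorem this resolution is covered by curves meeting $C$ once, so the surface section is covered by lines. It is neither a plane nor a quadric, so only one line passes through its general point.

Now fix a general $y\in Y$. The lines of $Y$ through $y$ form a closed subset of $\PP(T_yY)$. By the previous paragraph this subset meets a general line in exactly one point. It therefore consists of one hyperplane and possibly smaller components. This gives the unique $(d-1)$-plane through $y$. Counting dimensions shows that the planes form a one-parameter family. A general member meets the curve section once, so the family is birational to $C$.
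\end{proof}

We call such a variety a \emph{scroll}. Let $\Gamma$ be the normalization of the parameter curve, and let $L_x$, $x\in\Gamma$, be the planes, called \emph{rulings}. They cover $Y$. Linear forms on the rulings make up a vector bundle $E$ of rank $d$ on $\Gamma$. It is generated by $V\subset H^0(\Gamma,E)$, and $\deg E=\deg Y$.

\subsection{The limit configuration}\label{sec:limit}

Consider a sequence of cells $W_t\subset\CC^{I_t}$ of types $(\ell_t,N_t)$, with $\ell_t\to\infty$ and $N_t-\ell_t\to\infty$. Assume that their faces satisfy the constraint $F$.

We pass to the ultraproduct along a non-principal ultrafilter on the set of indices $t$, and say ``almost all $t$'' for a set in the ultrafilter. By \L o\'s's theorem \cite{CK}, a first-order statement holds in the ultraproduct if and only if it holds for almost all $t$. The ultrapower $\KK$ of $\CC$ is algebraically closed, of characteristic zero and of the cardinality of the continuum. It is thus isomorphic to $\CC$, and the preceding results hold over $\KK$. All varieties below are ordinary varieties over $\KK$.

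Let $I$ be the ultraproduct of the $I_t$. Call $S\subset I$ \emph{admissible of level} $\ell\geq1$ if it is the ultraproduct of subsets $S_t\subset I_t$ of level $\ell$. Both $S$ and $I\setminus S$ are then infinite. Removing an element of $S$ raises the level by one, and adding an element lowers it by one.

The ultraproduct $V_S$ of the spaces $(W_t)_{S_t}$ is an $\ell$-dimensional space of $\KK$-valued functions on $I$. For $i\notin S$ we have parameters $a_i\in\KK^m$, vectors $v_i^S\in V_S^*$ and points $p_i^S$, any $\ell$ of which are independent. Let
\[
Z_S\subset\PP(V_S^*)
\]
be the Zariski closure of these points. In each component of $Z_S$ the points $p_i^S$ belonging to it are dense. Every component of positive dimension is therefore non-degenerate.

\begin{Lem}\label{lem:dim}
For every admissible $S$ we have $\dim Z_S<m+\ell_0$.
\end{Lem}

\begin{proof}
Suppose not. Then the closure of the set of pairs $(a_i,v_i^S)$ in $\KK^m\times V_S^*$ has a component $X$ with
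\begin{equation}\label{eq:excess}
\dim X\ge\dim X_0+\ell_0 ,
\end{equation}
where $X_0$ is the closure of its projection to $\KK^m$. The pairs belonging to $X$ are dense in it.

If the level exceeds $\ell_0$, we project to $\KK^m\times V^*_{S\cup j}$, where $V^*_{S\cup j}=V_S^*/\KK v_j^S$. If $X=X_0\times V_S^*$, any $j$ preserves \eqref{eq:excess}. Otherwise the vectors $v$ with $X+\KK v=X$ form a proper subspace of $V_S^*$, and we choose $v_j^S$ outside it. The projection is then generically finite on $X$, so \eqref{eq:excess} again holds for the closure of the image. The pairs remain dense.

We thus reach level $\ell_0$, where \eqref{eq:excess} means $X=X_0\times V_S^*$. The $N_0$-tuples of pairs with distinct indices are dense in $X^{N_0}$. After a permutation and changes of signs of the vectors, each such tuple is a zero of $F$. Here $F$ is evaluated on the minors, with the value of $b$ attached to $S$.

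The variety $X^{N_0}$ is irreducible and is preserved by these finitely many operations. Hence $F$ vanishes on all of $X_0^{N_0}\times(V_S^*)^{N_0}$. By \L o\'s's theorem this contradicts the last condition of Definition~\ref{def:constraint}.
\end{proof}

Let $d\geq1$ be the maximum of $\dim Z_S$ over all admissible $S$. We call the $d$-dimensional components of the sets $Z_S$ \emph{top components}. We can move between them in two ways.
\begin{itemize}
\item Let $Y\subset Z_S$ be a top component and $s\in S$. Projection from $p_s^{S\setminus s}$ maps $Z_{S\setminus s}$ dominantly to $Z_S$. Some component of $Z_{S\setminus s}$ therefore dominates $Y$, and it is a top component by maximality of $d$. We say that it \emph{lies over} $Y$.
\item If the level is at least $d+3$, we can project $Y$ from a point $p_j^S$ which is general on $Y$. The image is a top component of $Z_{S\cup j}$ with the same $\Delta$.
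\end{itemize}
In particular, top components exist at every level $\ell\ge d+2$. Let $\Delta_\ell$ be the supremum of $\Delta(Y)$ over those of level $\ell$.

\begin{Lem}\label{lem:genus}
There is $D$ such that every $Z_S$ of level $d+2$ lies on a hypersurface of degree at most $D$. For any such $D$,
\[
D-2\geq\Delta_{d+2}\ge\Delta_{d+3}\ge\dots\ge0 .
\]
\end{Lem}

\begin{proof}
For $S_t\subset I_t$ of level $d+2$ consider the least degree of a hypersurface through all the points $p_i^{S_t}$. Choose $S_t$ for which it takes its largest value $D_t$. The ultraproduct $S$ of these sets is admissible. So $Z_S\subset\PP^{d+1}$ has dimension at most $d$, and lies on a hypersurface of some degree $D$. By \L o\'s's theorem $D_t\le D$ for almost all $t$, which proves the first claim for all admissible sets.

At level $d+2$ a top component is a hypersurface, with $\Delta(Y)=\deg Y-2\le D-2$. Monotonicity follows from the second move above.
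\end{proof}

\subsection{The spectral curve}\label{sec:curve}

By Lemma~\ref{lem:genus} there are $\Delta$ and $\ell_1>d+3\Delta+5$ such that $\Delta_\ell=\Delta$ for all $\ell\ge\ell_1$. At these levels all top components are scrolls. A dominant projection between top components of levels $\ell+1$ and $\ell\geq\ell_1$ is birational. Indeed, the first has degree at most $\ell+1-d+\Delta<2(\ell-d)$, and the second has degree at least $\ell-d$.

Call a top component $Y$ of level $\ell>\ell_1$ \emph{extremal} if $\Delta(Y)=\Delta$. Extremal components exist at every such level.

\begin{Lem}\label{lem:extremal}
If $Y\subset Z_S$ is extremal, then $Y=Z_S$. Moreover, all but finitely many of the points $p_i^S$ belong to $L_x$ for exactly one $x\in\Gamma$.
\end{Lem}

\begin{proof}
If $p_j^S\notin Y$, the projection from $p_j^S$ maps $Y$ birationally to a top component of the same degree and of level $\ell-1$. This gives $\Delta_{\ell-1}\ge\Delta+1$, which is impossible.

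Suppose that infinitely many $p_i^S$ belong to $L_x$ for two different $x$. Fix a ruling $L_{x_0}$. A proper subspace contains only finitely many $p_i^S$, so we can choose $q=\Delta+1$ such points whose span misses $L_{x_0}$.

The elements of $V_S$ vanishing at these points form a space $V'$ of dimension $\ell-q$. It generates $E$ at $x_0$, so it generates a subsheaf $E'\subset E$ of rank $d$. In each fibre $E_x$, the codimension of the image of $V'$ is at least the number of chosen points on $L_x$. Hence $\deg E'\le\deg E-2q$.

The sheaf $E'$ contains $\mathcal O_\Gamma^d$ with quotient of length $\deg E'$. Therefore
\[
\ell-q\le h^0(E')\le d+\deg E'\le\ell+\Delta-2q ,
\]
which contradicts $q=\Delta+1$.
\end{proof}

Fix $S$ of level $\ell$ such that $Z_S=Y$ is extremal, with curve $\Gamma$ and bundle $E$. Let $s\in S$, and let $Y'\subset Z_{S\setminus s}$ lie over $Y$.

A general ruling of $Y'$ misses the centre of projection, since otherwise the dimension would drop. Its image is a $(d-1)$-plane, which is a ruling of $Y$ by the uniqueness in Lemma~\ref{lem:scroll}. As the projection is birational, the base curve of $Y'$ is also $\Gamma$.

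In the bundle $E'$ of $Y'$, the subspace $V_S\subset V_{S\setminus s}$ generates a copy of $E$. This is because both sheaves are torsion-free quotients of $V_S\otimes\mathcal O_\Gamma$ which agree generically. We have
\begin{equation}\label{eq:length}
\mathrm{length}(E'/E)=\deg Y'-\deg Y=1+\Delta(Y')-\Delta .
\end{equation}
So the length is one if $Y'$ is extremal, and zero otherwise. Call $s$ \emph{exceptional} if no component of $Z_{S\setminus s}$ lying over $Y$ is extremal.

\begin{Lem}\label{lem:exc}
At most $\Delta$ elements of $S$ are exceptional.
\end{Lem}

\begin{proof}
Let $s_1,\dots,s_q$ be exceptional, and put $\tilde S=S\setminus\{s_1,\dots,s_q\}$. Raising the level $q$ times gives a top component $\tilde Y\subset Z_{\tilde S}$ dominating $Y$, with a bundle $\tilde E\supset E$ on $\Gamma$.

The image of $\tilde Y$ in $Z_{S\setminus s_j}$ lies over $Y$ and is not extremal. By \eqref{eq:length}, each $V_{S\setminus s_j}$ generates only the subsheaf $E$ of $\tilde E$. These spaces together span $V_{\tilde S}$, so $\tilde E=E$. Thus $0\le\Delta(\tilde Y)=\Delta-q$.
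\end{proof}

Let $\lambda$ be a non-constant rational function on $\Gamma$ whose poles are bounded by an effective divisor $A$. Let $J$ be the set of $i\notin S$ such that $p_i^S\in L_x$ for exactly one point $x=x_i$, and this point is outside $A$. For $i\in J$ put $\lambda_i=\lambda(x_i)$.

A ruling contains at most $d$ of the points $p_i^S$. Together with Lemma~\ref{lem:extremal}, this shows that $J$ is cofinite in $I\setminus S$ and that each value $\lambda_i$ occurs at most $d\deg A$ times.

For $i\in J$ there is a unique covector $\xi_i\in E_{x_i}^*$ with $f(i)=\xi_i(f(x_i))$ for all $f\in V_S$. Define the finite-dimensional space of functions on $J$
\begin{equation}\label{eq:Hspace}
H=\{\,i\mapsto\xi_i(\sigma(x_i)) : \sigma\in H^0(\Gamma,E(A))\,\}.
\end{equation}

\begin{Lem}\label{lem:lambda}
For all but finitely many $s\in S$ there is $\lambda_s\in\KK$ such that the function $i\mapsto(\lambda_i-\lambda_s)f(i)$ belongs to $H$ for every $f\in V_{S\setminus s}$.
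\end{Lem}

\begin{proof}
By Lemma~\ref{lem:exc} we may assume that $s$ is not exceptional. Then $Z_{S\setminus s}=Y'$ is extremal, and $E'/E$ has length one. If $y_s$ is its support, then $V_{S\setminus s}\subset H^0(E')\subset H^0(E(y_s))$.

Take $i\in J$. The point $p_i^{S\setminus s}$ lies on a ruling of $Y'$. So there are $x\in\Gamma$ and $\eta\in(E'_x)^*$ with $f(i)=\eta(f(x))$ for all $f\in V_{S\setminus s}$. Restricting to $V_S$ shows that $p_i^S\in L_x$. Hence $x=x_i$, and $\eta$ pulls back to $\xi_i$ under $E_x\to E'_x$. Consequently, if a function $\varphi$ is regular outside $A$ and $\sigma=\varphi f\in H^0(E(A))$, then
\[
\xi_i(\sigma(x_i))=\varphi(x_i)f(i)\qquad\text{for all } i\in J .
\]
When $y_s$ is outside $A$, we take $\lambda_s=\lambda(y_s)$ and $\varphi=\lambda-\lambda_s$, which proves the claim for $s$.

When $y_s$ belongs to $A$, we can take $\varphi=1$, so $f|_J\in H$. Choose $f_s\in V_{S\setminus s}\setminus V_S$ for each such $s$. A non-trivial combination of $q$ of the $f_s$ is a non-zero element of a space of level $\ell+q$, so it has fewer than $\ell+q$ zeros in $J$. Thus the $f_s|_J$ are independent, and there are at most $\dim H$ such $s$.
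\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that for each $t$ some cell $W_t$, of a solution satisfying $F$, violates the first assertion with $r=t$. A matrix with at most $t$ rows or at most $t$ columns satisfies \eqref{eq:disp} with $r=t$ for any distinct $\lambda$'s. So $\ell_t>t$ and $N_t-\ell_t>t$, and the construction above applies.

The set $J$, the function $i\mapsto\lambda_i$ and a basis of $H$ are defined from the vector $v_i^S\in\KK^\ell$ by first-order formulas with finitely many parameters in $\KK$. We apply \L o\'s's theorem to them and to Lemma~\ref{lem:lambda}. It gives a constant $c$ such that, for almost all $t$, there are:
\begin{itemize}
\item a set $J_t\subset I_t\setminus S_t$ omitting at most $c$ elements of $I_t\setminus S_t$;
\item complex numbers $\lambda_i$, $i\in J_t$, with no value taken more than $c$ times;
\item a space $H_t$ of functions on $J_t$ of dimension at most $c$;
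\item for all but at most $c$ elements $s\in S_t$, a number $\lambda_s$ such that the function $(\lambda_i-\lambda_s)f(i)$ belongs to $H_t$ for every $f\in(W_t)_{S_t\setminus s}$.
\end{itemize}
Form $B$ by adding any $\ell$ indices to $S_t$, and give new distinct values to the $\lambda$'s not yet defined. For $s\in S_t$, row $s$ of $(\mathbf 1\;M)$ belongs to $(W_t)_{S_t\setminus s}$. After deleting at most $c+\ell$ rows and $c$ columns, the matrix $\bigl((\lambda_i-\lambda_s)M_{si}\bigr)$ therefore has rank at most $c$.

So the assertion holds for $W_t$ with $r=3c+\ell$. This is a contradiction when $t\geq3c+\ell$. The inclusion in $\GD_{2r}$ follows from Lemma~\ref{lem:disp}.
\end{proof}

\section{Multidimensionally consistent reductions}

The proof of Theorem~\ref{th:main} gives no explicit value of $P$. We now obtain one when the reduction is consistent, in the sense that generic data can always be extended to further directions.

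\begin{Def}
A \emph{consistent reduction} is a family of irreducible, closed, gauge invariant subvarieties $R(\ell,N)\subset\Gr(\ell,N)$, $1\leq\ell<N$, such that passing to any face of type $(\ell',N')$ maps $R(\ell,N)$ dominantly to $R(\ell',N')$. It is \emph{proper} if $R(\ell,N)\neq\Gr(\ell,N)$ for some $\ell$ and $N$.
\end{Def}

For a proper reduction, let $d+2$ be the lowest level $\ell$ at which $R(\ell,N)\neq\Gr(\ell,N)$ for some $N$. Let $\delta$ be the least number such that, for every $N$, the points of each cell in $R(d+2,N)$ lie on a hypersurface of degree $\delta$ in $\PP^{d+1}$. For example, $\GD_P$ is a consistent reduction with $d=P$ and $\delta=2$.

\begin{Th}\label{th:sharp}
\begin{enumerate}
\item Every proper consistent reduction has $d\geq1$ and $2\le\delta<\infty$, and is contained in $\GD_{d+\delta-2}$.
\item For all $d\ge1$ and $\delta\ge2$ there is a consistent reduction with these invariants which is contained in no $\GD_P$ with $P<d+\delta-2$.
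\end{enumerate}
\end{Th}

\begin{proof}
All $R(\ell,N)$ are defined over a countable algebraically closed field $\KK_0\subset\CC$. Choose $W_t\in R(t,2t)$ generic over $\KK_0$. By dominance all its faces are generic as well. Apply Section~\ref{sec:limit} to this sequence, with any non-trivial equation of $R$ as the constraint. If $S$ has level $\ell$, the restriction of $V_S$ to any $N>\ell$ indices outside $S$ is a $\KK$-point of $R(\ell,N)$, generic over $\KK_0$.

We first check that the two meanings of $d$ agree. At level $d+1$ the reduction imposes no condition, so $Z_S=\PP^d$. At level $d+2$ we have $Z_S\neq\PP^{d+1}$. Otherwise tuples of the points $p_i^S$ would be dense, and the finitely many permuted copies of $R(d+2,N)$ would cover the irreducible variety $\Gr(d+2,N)$ for every $N$.

A component of dimension greater than $d$ at a higher level would dominate $\PP^{d+1}$ after successive projections from general points $p_j$. So $\max_S\dim Z_S=d$, and in particular $d\geq1$.

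Lying on a hypersurface of a given degree is a closed condition, so Lemma~\ref{lem:genus} shows that $\delta$ is finite. We may then take $D=\delta$ in that lemma, which gives $0\le\Delta\le\delta-2$.

For $\ell>\ell_1$ take an extremal $Z_S$ of level $\ell$, and let $g$ be the genus of its curve. In \eqref{eq:Hspace} choose $A$ non-special of degree $g+1$. Then $h^0(A)=2$, so a suitable $\lambda$ exists. Since $E(A)$ is a quotient of $V_S\otimes\mathcal O(A)$, we have $H^1(E(A))=0$. By Riemann--Roch,
\[
\dim(V_S+\lambda V_S)\le h^0(E(A))=\deg E+2d=\ell+d+\Delta .
\]
Restrict to $N$ indices in $J$ with distinct $\lambda_i$. By Lemma~\ref{lem:disp}, the resulting generic point of $R(\ell,N)$ belongs to $\GD_{d+\Delta}$. Hence $R(\ell,N)\subset\GD_{d+\delta-2}(\ell,N)$ for $\ell>\ell_1$. The lower levels follow by passing to faces. This proves the first part.

For the second part put $c=\delta-2$. Let $R(\ell,N)$ be the closure of the set of $W\in\Gr(\ell,N)$ contained in some $U\in\GD_d(\ell+c,N)$, where we take $U=\CC^N$ if $N\le\ell+c$. These varieties are irreducible and gauge invariant. A facet of a generic pair $W\subset U$ is again a generic pair, by Corollary~\ref{cor:GD}. So $R$ is a consistent reduction.

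By \eqref{eq:Krylov}, when $\ell+c>d$ the points of a generic $U$ are general points of a rational normal scroll of dimension $d$ and degree $\ell+c-d$. When $\ell+c\leq d$ they are unrestricted. The points of $W$ are their images under a general projection to $\PP^{\ell-1}$. For $\ell\le d+1$ these images are unrestricted. For $\ell=d+2$ they are general points of a hypersurface of degree $c+2$. Thus $R$ has the invariants $d$ and $\delta$.

Finally take $N=\ell+c+d+1$. Then $\dim U^\perp=d+1$, so by Corollary~\ref{cor:GD} the space $U$ is unrestricted, and $R(\ell,N)=\Gr(\ell,N)$. Put $P=d+c-1$, which we may assume to be positive. Then $N-\ell=P+2$, and the same corollary shows that $\GD_P(\ell,N)\ne\Gr(\ell,N)$ for large $\ell$. So $R$ is contained neither in $\GD_P$ nor in a reduction of smaller period.
\end{proof}

For example, if a consistent reduction places the points of its cells of level three on plane cubics, then it is contained in $\GD_2$. It is therefore a specialization of the lattice modified Korteweg--de~Vries system.

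\begin{Rem}
Commutativity cannot simply be dropped from Theorem~\ref{th:main}. For matrix-valued fields, the requirement that they commute is itself a constraint on cells, and every solution of the scalar Hirota system satisfies it.
\end{Rem}

\end{document}
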